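\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[cm]{fullpage}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[small]{caption}

\newcommand{\Sam}{\mathcal{S}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Itm}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\AR}{\mathsf{AR}}
\newcommand{\TOPK}{\mathsf{TOPK}}
\newcommand{\VC}{\mathsf{VC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Discovery of Frequent Itemsets and Association Rules through Sampling:\\
A Short Proof of the d-index Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}
The frequent itemsets (FI's) and association rules (AR's) of a dataset are
determined by one table of numbers: for each set of items, the fraction of the
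transactions that contain it. When the dataset is too large to be mined in full,
this table can be estimated from a random sample, and the question is how large
the sample must be. Riondato and Upfal~\cite{RU} answered it in terms of the
\emph{d-index}, the largest $d$ for which the dataset has $d$ pairwise
incomparable transactions with at least $d$ items each. Their main theorem says
that the VC-dimension of the dataset's range space is at most $d$, and that
equality can hold. From it they derive their sampling guarantee: with probability
at least $1-\delta$, a sample of $O(\varepsilon^{-2}(d+\log(1/\delta)))$
transactions gives all frequencies to within $\varepsilon$. They also derive a
version for relative errors.

The bound on the VC-dimension is proved in~\cite{RU} by a counting argument. The
hard step is the passage from VC-dimension to sample size, for which they quote a
general theorem due to Talagrand~\cite{Tal} and to Li, Long, and
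Srinivasan~\cite{LLS}. The simplest proof of that theorem known to us~\cite{CM}
starts from the Sauer--Shelah lemma, proves a sampling bound with an extra
logarithm, deduces a packing lemma, runs a chaining argument over about
$\log(1/\varepsilon)$ scales, and finally composes two samples.

In this work we prove both the dimension bound and the sampling guarantee
directly. For the first (Thm.~\ref{thm:vc}) nothing has to be counted: we exhibit
the items that make the transactions of a shattered set long and incomparable.
The larger saving is in the second (Thm.~\ref{thm:sample}), whose proof takes
less than a page and uses none of the steps listed above. The dataset splits into
$d+1$ parts, namely the transactions of length at most $d$ and $d$ nested
families. If the sample size is Poisson, the parts are sampled independently. We
bound the first part by a second moment and each of the others by a maximal
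inequality, multiply the bounds, and apply Markov's inequality.

Beyond elementary probability, the only result we use without proof is Dilworth's
theorem. The argument gives explicit constants, and for relative errors it
replaces the product $d\log(1/p)$ by a sum, where $p$ is the smallest frequency
of interest. Table~\ref{tab:compare} compares the two routes.

\begin{table}[ht]
\centering
\caption{Sufficient sample sizes for a dataset of d-index $d$, with accuracy
$\varepsilon$ and failure probability $\delta$, and the tools used to prove them.}
\label{tab:compare}
\begin{tabular}{lll}
\toprule
 & This work & \cite{RU}, completed by \cite{CM}\\
\midrule
Absolute error &
$\frac{7}{\varepsilon^2}\left(d+\ln\frac{20}{\delta}\right)$ &
$O\left(\frac{1}{\varepsilon^2}\left(d+\log\frac1\delta\right)\right)$\\[5pt]
Relative error &
$\frac{7}{\varepsilon^2p}\left(d+\ln\frac{20}{p\delta}\right)$ &
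$O\left(\frac{1}{\varepsilon^2p}\left(d\log\frac1p+\log\frac1\delta\right)\right)$\\[5pt]
Combinatorics & Dilworth's theorem & VC bound, Sauer--Shelah lemma, packing lemma\\
Probability & one expectation, for a Poisson sample & Chernoff bound, iterated sampling, chaining\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Outline}
Section~\ref{sec:prev} discusses earlier work and the sources of our tools, and
Sect.~\ref{sec:prelim} fixes the definitions. The dimension bound is proved in
Sect.~\ref{sec:vc} and the sampling guarantee in Sect.~\ref{sec:sample}; neither
proof depends on the other. Section~\ref{sec:mining} recovers the applications to
FI's, top-$K$ FI's, and AR's, and Sect.~\ref{sec:concl} concludes.

\section{Related Work}\label{sec:prev}
Toivonen~\cite{Toi} bounded the sample size by combining a Chernoff bound with a
union bound over all itemsets (see also Ji and Wan~\cite{JW}). That proof is very
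short, but the resulting size grows linearly with the number of items.

Chakaravarthy, Pandit, and Sabharwal~\cite{CPS} obtained sizes linear in the
maximum transaction length $\Delta$ for identifying FI's and AR's up to a relative
error in the thresholds. Their bounds already contain $\Delta$ and the logarithm
of the threshold as separate summands. They use the fact that a transaction
contains at most $2^\Delta$ itemsets, so that few itemsets can be frequent. This
is the closest predecessor of our argument, and we borrow the observation to
handle short transactions.

Riondato and Upfal~\cite{RU} introduced the d-index, which can be far smaller than
$\Delta$. To bound the VC-dimension, they first show that a shattered set of
$\ell$ transactions is an anti-chain, and then that each of its members contains
$2^{\ell-1}$ different non-empty itemsets. Riondato and Vandin~\cite{RV} use the
same count for restricted collections of itemsets. We look only at the whole
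shattered set and at its subsets that omit one point. This device is familiar from
the study of intersection-closed classes and of monomials (see,
e.g.,~\cite{HSW,NS}), and we claim no novelty for it. The example showing
tightness is taken from~\cite{RU}, and the reductions in Sect.~\ref{sec:mining}
are adapted from~\cite{RU,CPS}.

For general range spaces, the classical argument of Vapnik and
Chervonenkis~\cite{VC} loses a factor $\log(1/\varepsilon)$, and so does not give
the sizes in~\cite{RU}. The factor was removed in~\cite{Tal,LLS}, and the
formulation for relative errors is due to Har-Peled and Sharir~\cite{HS}. Csik\'os
and Mustafa~\cite{CM} simplified the proof but retained chaining. Covering and
chaining are also the basis of the recent extension to real-valued classes by
Alon, Hanneke, Moran, and Waknine~\cite{AHMW}.

Our probabilistic tools are classical. Passing to a Poisson sample and returning
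by monotonicity is a textbook technique~\cite[Ch.~5]{MU}. The maximal inequality
is Ville's~\cite{Vil}. The use of the square root of a likelihood ratio goes back
at least to Kakutani~\cite{Kak} and is standard in statistics~\cite{LeC}. Our
contribution is to see that the d-index yields a partition of the dataset on which
these tools suffice. We have not found this argument in the literature.

\section{Preliminaries}\label{sec:prelim}

\subsection{Datasets and Approximations}
Let $\Itm$ be a finite set of \emph{items}; its subsets are \emph{itemsets}. A
\emph{dataset} $\Ds$ is a finite non-empty collection of \emph{transactions}
$\tau\subseteq\Itm$, in which repeated transactions count as separate members. The
\emph{length} of $\tau$ is $|\tau|$. For an itemset $A$, put
$T(A)=\{\tau\in\Ds: A\subseteq\tau\}$. The \emph{frequency} of $A$ is
$f_\Ds(A)=|T(A)|/|\Ds|$. A \emph{random sample} $\Sam$ of size $m$ consists of $m$
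independent uniform draws from $\Ds$, and $f_\Sam(A)$ is the fraction of the draws
that contain $A$.

\begin{definition}
For $0<p\le1$ and $0<\varepsilon<1$, a sample $\Sam$ is a
\emph{$(p,\varepsilon)$-approximation} if
\begin{equation}\label{eq:approx}
|f_\Sam(A)-f_\Ds(A)|\le\varepsilon\max\{f_\Ds(A),p\}
\qquad\text{for all }A\subseteq\Itm.
\end{equation}
\end{definition}

For $p=1$ this is the $\varepsilon$-approximation of~\cite{RU}. For $p<1$ it
implies their relative $(p,\varepsilon)$-approximation, which asks for relative
error at most $\varepsilon$ when $f_\Ds(A)\ge p$, and for
$f_\Sam(A)\le(1+\varepsilon)p$ otherwise.

\subsection{VC-Dimension and the d-index}
The \emph{range space} of $\Ds$ has the transactions as points and the sets
$T(A)$, $A\neq\emptyset$, as ranges. A set $\mathcal K\subseteq\Ds$ is
\emph{shattered} if each of its subsets is the intersection of $\mathcal K$ with a
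range. The \emph{VC-dimension} $\VC(\Ds)$ is the largest size of a shattered set.

Two transactions are \emph{comparable} if one is a subset of, or equal to, the
other. A set of transactions is a \emph{chain} if every two of its members are
comparable, and an \emph{anti-chain} if no two are.

\begin{definition}[\cite{RU}]
The \emph{d-index} of $\Ds$ is the largest $d$ such that $\Ds$ has an anti-chain
of $d$ transactions, each of length at least $d$.
\end{definition}

\begin{theorem}[Dilworth~\cite{Dil}]\label{thm:dil}
A finite partially ordered set with no anti-chain of size $d+1$ can be partitioned
into $d$ chains, some possibly empty.
\end{theorem}

We apply this to transactions ordered by inclusion, keeping all copies of a
transaction in the same chain.

\subsection{Tools from Probability}
We need three textbook facts, and recall their proofs for completeness. Let $M$ be
a Poisson variable whose mean $m$ is a positive integer.

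\begin{enumerate}
\item[(P1)] \emph{If $M$ independent uniform draws are made from a set of $n$
elements, the numbers of times the elements are drawn are independent Poisson
variables of mean $m/n$.}

Counts $k_1,\dots,k_n$ with sum $k$ have probability
$e^{-m}\frac{m^k}{k!}\cdot\frac{k!}{k_1!\cdots k_n!}\,n^{-k}
=\prod_i e^{-m/n}\frac{(m/n)^{k_i}}{k_i!}$.

\item[(P2)] \emph{$\Pr(M\ge m)\ge1/2$ and $\Pr(M\le m)\ge1/2$.}

For the first,
$\Pr(M=m+h)/\Pr(M=m-1-h)=\prod_{i=1}^h\frac{m^2}{m^2-i^2}\ge1$ when $0\le h<m$.
For the second, $\Pr(M\le m)=\int_m^\infty g$, where $g(y)=y^me^{-y}/m!$ is a
probability density on $(0,\infty)$. We have $g(m+t)\ge g(m-t)$ for $0\le t<m$,
because $\ln\frac{m+t}{m-t}\ge\frac{2t}{m}$.

\item[(P3)] \emph{If $P_0=1,P_1,\dots,P_n$ are the partial products of independent
non-negative variables of mean $1$, then $\Pr(\max_kP_k>t)\le1/t$ for all $t>0$.}

Let $I_k$ indicate that $k$ is the first index with $P_k>t$. Then
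$1\ge\sum_k\E[P_nI_k]=\sum_k\E[P_kI_k]\ge t\Pr(\max_kP_k>t)$.
\end{enumerate}

\section{The VC-dimension of a Dataset}\label{sec:vc}
The next two statements are Theorems~3 and~4 of~\cite{RU}.

\begin{theorem}\label{thm:vc}
If $\Ds$ has d-index $d$, then $\VC(\Ds)\le d$.
\end{theorem}

\begin{proof}
Let $\{\tau_1,\dots,\tau_\ell\}$ be shattered. Some non-empty itemset lies in all
of these transactions; choose an item $x_0$ from it. For each $i$, some itemset
lies in all of them except $\tau_i$; choose from it an item $x_i\notin\tau_i$.
No two of $x_0,\dots,x_\ell$ belong to the same transactions, so they are
distinct, and $\tau_i$ contains all of them except $x_i$. Hence the $\tau_i$ are
pairwise incomparable and have length at least $\ell$, which gives $\ell\le d$.
\end{proof}

The same configuration of items shows that the bound is attained.

\begin{theorem}\label{thm:tight}
For every $d\ge1$ there is a dataset whose d-index and VC-dimension both equal
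$d$.
\end{theorem}

\begin{proof}
Take the transactions $\tau_i=\{0,\dots,d\}\setminus\{i\}$ for $0\le i\le d$, and
any others of length at most $d$. For $J\subseteq\{1,\dots,d\}$ and $i\ge1$, the
itemset $\{0\}\cup J$ lies in $\tau_i$ exactly when $i\notin J$. So
$\{\tau_1,\dots,\tau_d\}$ is shattered. The d-index is at most the maximum length
$d$, and Thm.~\ref{thm:vc} gives both equalities.
\end{proof}

\section{The Sample Size}\label{sec:sample}
We now go from the d-index to the sample size, treating absolute and relative
errors together.

\begin{theorem}\label{thm:sample}
Let $\Ds$ have d-index $d$, and let $0<p\le1$ and $0<\varepsilon,\delta<1$. A
random sample $\Sam$ of size
\[
m\ge\frac{7}{\varepsilon^2p}\left(d+\ln\frac{20}{p\delta}\right)
\]
is a $(p,\varepsilon)$-approximation with probability at least $1-\delta$.
\end{theorem}

Of course, if this size exceeds $|\Ds|$, one can use $\Ds$ itself.

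\subsection{Proof of the bound}
Take an infinite sequence of independent uniform draws from $\Ds$, the first $m$
of which form $\Sam$, and an independent Poisson variable $M$ of mean $m$. For
$U\subseteq\Ds$, let $N(U)$ count how many of the first $M$ draws fall in $U$. By
(P1), $N(U)$ is Poisson with mean $\mu(U)=m|U|/|\Ds|$, and disjoint sets have
independent counts. Fix $a\in\{\varepsilon,-\varepsilon\}$ and define
\[
W(U)=\left((1+a)^{N(U)}e^{-a\mu(U)}\right)^{1/2}.
\]
This weight is multiplicative over disjoint unions. It is large when $U$ is
heavily over-sampled (for $a>0$) or under-sampled (for $a<0$). Since
$\E z^{N(U)}=e^{(z-1)\mu(U)}$ and $|\sqrt{1+a}-1|\le\varepsilon$, we have
\begin{equation}\label{eq:moments}
\E\,W(U)^2=1,\qquad
\E\,(W(U)-1)^2=2-2\,\E\,W(U)=2-2e^{-(\sqrt{1+a}-1)^2\mu(U)/2}
\le\varepsilon^2\mu(U).
\end{equation}
The last bound is proportional to the size of $U$. It can therefore be summed over
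all itemsets, however many rare ones there are.

\begin{lemma}\label{lem:key}
$\displaystyle\E\max_{A\subseteq\Itm}W(T(A))\le
2^d\left(1+\sqrt{2^d\varepsilon^2m}\right)$.
\end{lemma}

\begin{proof}
Let $\Ds_0$ consist of the transactions of length at most $d$. By the definition
of the d-index, the other transactions include no anti-chain of size $d+1$, so
Thm.~\ref{thm:dil} partitions them into chains $\Ds_1,\dots,\Ds_d$. The variables
$Z_j=\max_AW(T(A)\cap\Ds_j)$ are independent, and
$W(T(A))\le Z_0Z_1\cdots Z_d$ for every $A$. It remains to bound each $\E Z_j$.

A transaction of $\Ds_0$ contains at most $2^d$ itemsets. By~\eqref{eq:moments},
\[
\E\,(Z_0-1)^2\le\sum_A\E\,\bigl(W(T(A)\cap\Ds_0)-1\bigr)^2
\le\varepsilon^2\sum_A\mu(T(A)\cap\Ds_0)\le2^d\varepsilon^2m,
\]
and so $\E Z_0\le1+\sqrt{2^d\varepsilon^2m}$.

For $j\ge1$, list the chain $\Ds_j$ from longest to shortest. Every set
$T(A)\cap\Ds_j$ is a prefix of the list. Applying (P3) to the variables
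$W(\{\tau\})^2$ gives $\Pr(Z_j>t)\le t^{-2}$, and so
$\E Z_j\le1+\int_1^\infty t^{-2}\,dt=2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:sample}]
Put $x=\varepsilon^2pm$. Let $B_a$ be the event that some itemset $A$
violates~\eqref{eq:approx} with $f_\Sam(A)-f_\Ds(A)$ of the same sign as $a$.
Suppose that $B_a$ occurs and that $a(M-m)\ge0$. For the violating itemset write
$N=N(T(A))$, $\mu=\mu(T(A))$, and $\nu=\max\{\mu,pm\}$. Counts can only grow with
the number of draws, so $N\ge\mu+a\nu$ if $a>0$, and $N\le\mu+a\nu$ if $a<0$. In
both cases
\[
2\ln W(T(A))\ge(\mu+a\nu)\ln(1+a)-a\mu
\ge\nu\bigl((1+a)\ln(1+a)-a\bigr)\ge\frac{\nu a^2}{3}\ge\frac x3 .
\]
The second step uses $\mu\le\nu$ and $\ln(1+a)\le a$. The third is the Taylor
bound $(1+a)\ln(1+a)-a\ge a^2/2-a^3/6$.

The event $a(M-m)\ge0$ is independent of $B_a$ and has probability at least $1/2$
by (P2). Markov's inequality thus gives
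$\frac12\Pr(B_a)\le e^{-x/6}\,\E\max_AW(T(A))$. By Lemma~\ref{lem:key} and the
inequality $1+\sqrt x\le5+x/16\le5e^{x/60}$,
\[
\Pr(B_\varepsilon)+\Pr(B_{-\varepsilon})
\le4\cdot2^d\left(1+\sqrt{2^dx/p}\right)e^{-x/6}
\le\frac{20}{\sqrt p}\,2^{3d/2}e^{-0.15x}.
\]
This is at most $\delta$, because $0.15x\ge1.05d+\ln(20/(p\delta))$ and
$2^{3/2}<e^{1.05}$.
\end{proof}

\subsection{Connection with the earlier sample sizes}
Assume $d\ge1$, as otherwise all transactions are empty. Then $\ln20<3d$, so the
bound in Thm.~\ref{thm:sample} is at most
\[
\frac{28}{\varepsilon^2}\left(d+\ln\frac1\delta\right)\quad\text{for }p=1,
\qquad
\frac{48}{\varepsilon^2p}\left(d\ln\frac1p+\ln\frac1\delta\right)
\quad\text{for }p\le\frac12 .
\]
These are the two sizes used in~\cite{RU}, with explicit values for the absolute
constants.\footnote{The second size is customarily stated for $p,\delta\le1/2$, as
in~\cite{CM}. The applications in~\cite{RU} allow $1/2<p\le1-\varepsilon$ as well,
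and for $\delta\le1/2$ our proof gives the stated order there too.
Lemma~\ref{lem:key} also holds for the complements $\Ds\setminus T(A)$: read the
chains backwards, and use $\E W(\Ds_0)\le1$ and
$\E(W(\Ds_0\setminus U)-W(\Ds_0))^2=\E(W(U)-1)^2$ for $U\subseteq\Ds_0$. So
Thm.~\ref{thm:sample} holds with $1-f$ in place of $f$. Apply this version with
parameters $(s,\varepsilon/(2s))$, where $s=1-p\le\ln(1/p)$. Itemsets with
$f_\Ds\ge p$ then have error at most $\varepsilon/2$, and the others have
$f_\Sam\le p+\varepsilon/2$. This is a relative $(p,\varepsilon)$-approximation in
the sense of~\cite{RU}, and its size is
$28s\varepsilon^{-2}(d+\ln\frac{20}{s\delta})
=O(\varepsilon^{-2}(d\ln\frac1p+\ln\frac1\delta))$.}

In their experiments, Riondato and Upfal replace $d$ by an upper bound computed in
one scan: the largest $q$ such that $\Ds$ has $q$ different transactions, other
than $\Itm$, of length at least $q$. For $q\ge1$, the guarantee with $q$ in place
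of $d$ does not even need Dilworth's theorem. Apart from $\Itm$, at most $q$
different transactions are longer than $q$. The copies of each form a chain, and
the copies of $\Itm$ can join any chain.

\section{Mining Itemsets and Rules from the Sample}\label{sec:mining}
The mining guarantees are deterministic consequences of~\eqref{eq:approx}. We
include the reductions to keep the account complete.

For $0<\theta\le1$, let $\FI(\Ds,\theta)$ be the collection of itemsets of
frequency at least $\theta$. Let $f_\Ds^{(K)}$ be the frequency of the $K$-th most
frequent itemset, and $\TOPK(\Ds,K)=\FI(\Ds,f_\Ds^{(K)})$. A \emph{rule}
$A\Rightarrow B$, with $A$ and $B$ disjoint, has frequency $f_\Ds(A\cup B)$ and
\emph{confidence} $f_\Ds(A\cup B)/f_\Ds(A)$. For $0<\gamma\le1$, the collection
$\AR(\Ds,\theta,\gamma)$ consists of the rules with frequency at least $\theta$
and confidence at least $\gamma$.

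\begin{definition}
A collection mined from $\Sam$ is an \emph{absolute} (resp.~\emph{relative})
\emph{$\varepsilon$-close approximation} to one of these target collections if:
\begin{enumerate}
\item it includes every member of the target;
\item none of its members has a true frequency or confidence below
$t-\varepsilon$ (resp.~$(1-\varepsilon)t$), where $t$ is the corresponding
threshold of the target;
\item the sample frequency and confidence of each member differ from the true
value $v$ by at most $\varepsilon$ (resp.~$\varepsilon v$).\footnote{For the
frequency of a rule, Definition~4 of~\cite{RU} prints $\varepsilon\theta$ in place
of $\varepsilon v$. We use $\varepsilon v$, which matches their definition for
itemsets and is what their proof gives.}
\end{enumerate}
\end{definition}

Throughout this section $\eta=\varepsilon/4$, $\rho=(1-\eta)/(1+\eta)$, and
$p=\rho^2\theta$. Then $\rho^2\ge1-\varepsilon$, $1/\rho\le1+\varepsilon$, and
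$p\ge\theta/3$. In a $(p,\eta)$-approximation, an itemset with $f_\Ds(A)\ge p$ has
relative error at most $\eta$, and for every $t\ge p$,
\begin{equation}\label{eq:transfer}
f_\Ds(A)\ge t\ \Longrightarrow\ f_\Sam(A)\ge(1-\eta)t,
\qquad
f_\Sam(A)\ge(1+\eta)t\ \Longrightarrow\ f_\Ds(A)\ge t .
\end{equation}

\subsection{Frequent Itemsets}
\begin{lemma}\label{lem:fi}
If $\Sam$ is a $(1,\varepsilon/2)$-approximation, then
$\FI(\Sam,\theta-\varepsilon/2)$ is an absolute $\varepsilon$-close approximation
to $\FI(\Ds,\theta)$. If $\Sam$ is a $(p,\eta)$-approximation, then
$\FI(\Sam,(1-\eta)\theta)$ is a relative one.
\end{lemma}

\begin{proof}
In the first case no frequency moves by more than $\varepsilon/2$. In the second,
use the two implications in~\eqref{eq:transfer} with $t=\theta$ and
$t=\rho\theta$ respectively.
\end{proof}

\subsection{Top-$K$ Frequent Itemsets}
\begin{lemma}\label{lem:topk}
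If $\Sam$ is a $(1,\eta)$-approximation, then
$\FI(\Sam,f_\Sam^{(K)}-\varepsilon/2)$ is an absolute $\varepsilon$-close
approximation to $\TOPK(\Ds,K)$. If $\theta\le f_\Ds^{(K)}$ and $\Sam$ is a
$(p,\eta)$-approximation, then $\FI(\Sam,\rho f_\Sam^{(K)})$ is a relative one.
\end{lemma}

\begin{proof}
Write $F=f_\Ds^{(K)}$. The upper and lower bounds that~\eqref{eq:approx} places on
$f_\Sam(A)$ are increasing in $f_\Ds(A)$, so the same bounds relate
$f_\Sam^{(K)}$ to $F$. In the first case the threshold used on $\Sam$ thus lies in
$[F-3\eta,F-\eta]$, and no frequency moves by more than $\eta$. In the second it
lies in $[(1+\eta)\rho^2F,(1-\eta)F]$, and we use~\eqref{eq:transfer} with $t=F$
and $t=\rho^2F$.
\end{proof}

As in~\cite{RU}, the lower bound $\theta$ can come from an independent preliminary
sample $\Sam'$. If $\Sam'$ is a $(1,\alpha)$-approximation, take
$\theta=f_{\Sam'}^{(K)}-\alpha$, provided this is positive.

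\subsection{Association Rules}
\begin{lemma}\label{lem:ar}
If $\Sam$ is a $(p,\eta)$-approximation, then
$\AR(\Sam,(1-\eta)\theta,\rho\gamma)$ is both a relative and an absolute
$\varepsilon$-close approximation to $\AR(\Ds,\theta,\gamma)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:transfer}, a rule $A\Rightarrow B$ in either collection has
$f_\Ds(A)\ge f_\Ds(A\cup B)\ge\rho\theta$. Both frequencies then have relative
error at most $\eta$, so the ratio of the sample confidence to the true confidence
lies in $[\rho,1/\rho]$. Hence every target rule is output, every output rule has
true confidence at least $\rho^2\gamma$, and all estimates have relative error at
most $\varepsilon$. The absolute guarantee follows because all thresholds and true
values are at most $1$.
\end{proof}

With Thm.~\ref{thm:sample}, these lemmas cover the six tasks in Table~1
of~\cite{RU}. A sample of size $O(\varepsilon^{-2}(d+\log(1/\delta)))$ suffices
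for absolute approximations to FI's and top-$K$ FI's, and one of size
$O(\varepsilon^{-2}\theta^{-1}(d+\log(1/(\theta\delta))))$ suffices for the other
four.

\section{Conclusions}\label{sec:concl}
We gave short proofs that the d-index is a tight bound on the VC-dimension of a
dataset, and that it controls the sample size needed for mining. The second proof
is short because the d-index says more than a bound on the VC-dimension does. It
says that the long transactions form $d$ chains, and on a chain a maximal
inequality handles all itemsets at once.

For the same reason, our sample sizes are in terms of the d-index, as are
Lemmas~2--7 of~\cite{RU}. We do not reprove the general theorem
of~\cite{Tal,LLS}, which can give smaller samples when the VC-dimension is known
to be much less than $d$. We also have not optimized the constant $7$. The value
$0.5$ used in~\cite{RU} rests on experiments, and it would be useful to know how
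close to it a proof can come.

\end{document}
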